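\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{remark}[defn]{Remark}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\we}{\wedge}
\newcommand{\mc}{\mathcal}
\newcommand{\demo}{\noindent Proof: }
\newcommand{\fin}{\hfill$\blacktriangleright$\medskip}
\numberwithin{equation}{section}
\title{Subextension of quasi-plurisubharmonic functions\\ by balayage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
Cegrell, Ko\l odziej and Zeriahi showed that an $\om$-plurisubharmonic
function with zero boundary values on a domain of a compact K\"ahler
manifold has a global subextension, provided that its Monge-Amp\`ere mass
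does not exceed the volume of the manifold. We give a short proof, which
uses only balayage in a ball, the locality of the Monge-Amp\`ere operator
and Stokes' theorem. No global Monge-Amp\`ere equation is solved, the
critical mass needs no separate argument, and the hypothesis on the volume
of the domain disappears. We then deduce their description of the maximal
subextension of a function of finite weighted energy.

\section{Introduction}

A subextension of a function $\f$, given on a domain $D$, is a function on
a larger set which lies below $\f$ on $D$. Plurisubharmonic functions with
zero boundary values and finite Monge-Amp\`ere mass have subextensions to
larger hyperconvex domains \cite{CZ}, and entire subextensions of
logarithmic growth \cite{CKZ1}. The main theorem of \cite{CKZ2}
(Theorem~4.6 there) treats a quasi-hyperconvex domain $D$ in a compact
K\"ahler manifold $(X,\om)$, with $\int_D\om^n<\int_X\om^n$. It says that
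a function of the class $\mc F(D,\om)$ whose mass is at most $\int_X\om^n$
has an $\om$-plurisubharmonic subextension to $X$.

The proof in \cite{CKZ2} solves a Monge-Amp\`ere equation on $X$ for each
approximant of $\f$. It relies for this on the existence theorem of
\cite{GZ2} in the finite energy class, and so on the theorems of Yau and
Ko\l odziej. The critical mass is reached by a second approximation, which
uses inequalities for mixed masses and the condition on the volume of $D$.
The local subextension lemma of \cite{GGZ} is also proved by solving an
equation with prescribed right hand side. Recently Amal and El-Gasmi
\cite{AE} have carried the theory of \cite{CKZ2} over to $m$-subharmonic
functions, keeping the condition on the volume.

Here we work with the envelope of a \emph{continuous} function lying
strictly above $\f$. By balayage its whole mass sits on the contact set,
where the envelope is larger than an approximant $\psi$ of $\f$. If the
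envelope were negative, we could glue it into $\psi$, together with a
small bump, without changing $\psi$ near $\bd D$. The result would have
too much mass. Section 2 contains the tools and Section 3 this argument,
which proves the theorem for every domain $D\ne X$. These two sections are
the complete proof.

In Section 4 we obtain, in the same generality, the companion result
\cite[Theorem 4.7]{CKZ2} on the measure and the energy of the maximal
subextension. No result of \cite{CKZ2} is used anywhere. Its statements on
domains of $\mathbb C^n$ are not revisited.

The concentration of the measure of an envelope on the contact set is due
to Bedford and Taylor \cite{BT1}. The idea of bounding an envelope from
below by counting its mass on that set is taken from Darvas, Di Nezza and
Lu \cite{DDL1} and from Guedj and Lu \cite{GL}. Perturbation by a small
strictly $\om$-plurisubharmonic term is familiar from proofs of the
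domination principle. What we add is the combination in Section 3: an
obstacle strictly above $\f$, and a single maximum of three functions.

\section{Potentials and envelopes on K\"ahler domains}

\subsection{Three facts from the local theory}

Throughout, $(X,\om)$ is a connected compact K\"ahler manifold of
dimension $n$, $V:=\int_X\om^n$, and $D\neq X$ is a nonempty domain in
$X$. ``Near $\bd D$'' means outside some compact subset of $D$. For a
domain $\Omega\subset X$, let $PSH(\Omega,\om)$ be the set of
$\om$-plurisubharmonic ($\om$-psh) functions on $\Omega$ which are not
identically $-\infty$. We write $\om_a:=\om+dd^ca$.

The following facts are classical (see also \cite{GZ3}). In the first two,
$a$ and $b$ are bounded $\om$-psh functions on $\Omega$.

\begin{itemize}
\item[(A)] \emph{Locality} \cite[Corollary 4.3]{BT2}. The measures
$\om_{\max\{a,b\}}^n$ and $\om_a^n$ coincide on the set $\{a>b\}$.

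\item[(B)] \emph{Stokes' theorem.} If $a=b$ outside a compact subset of
$\Omega$, then $\int_\Omega\om_a^n=\int_\Omega\om_b^n$. Indeed
$\om_a^n-\om_b^n$ is $dd^c$ of the compactly supported current
$(a-b)\sum_{p=0}^{n-1}\om_a^p\we\om_b^{n-1-p}$. For $\Omega=X$ this gives
$\int_X\om_a^n=V$.

\item[(C)] \emph{Balayage} \cite[Proposition 9.1]{BT1}. Let $h$ be a
bounded plurisubharmonic function on an open set $U\subset\mathbb C^n$ and
let $B\Subset U$ be a ball. There is a plurisubharmonic function
$\hat h\ge h$ on $U$ with $\hat h=h$ on $U\sm\overline B$ and
$(dd^c\hat h)^n=0$ on $B$.
\end{itemize}

We shall also use bump functions. For each compact set $L\subset D$ there
are $\eta>0$ and a smooth $\om$-psh function $g$ on $X$ such that
\begin{equation}\label{eq:bump}
g=\eta\ \text{ on } L,\qquad g=-\eta\ \text{ near }\bd D.
\end{equation}
It suffices to take $g=\eta(2\beta-1)$, where $\beta\in C_c^\infty(D)$
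equals $1$ on $L$ and $\eta$ is small.

\subsection{The envelope of a continuous function}

For a continuous function $f$ on $X$ put
$$P(f):=\sup\{v\in PSH(X,\om)\ ;\ v\le f\}.$$
The upper semicontinuous regularization of $P(f)$ is $\om$-psh and is
still at most $f$, so it equals $P(f)$. Thus $P(f)$ is $\om$-psh and
$\min f\le P(f)\le f$. We recall the proof of the following lemma of
Bedford and Taylor.

\begin{lem}\label{lem:env}
Let $u=P(f)$. The measure $\om_u^n$ is carried by the compact set
$\{u=f\}$.
\end{lem}

\demo The set $\{u<f\}$ is open. Each of its points has a coordinate
neighbourhood $U$ on which $\om=dd^cq$, with $q$ smooth and bounded, and
$u+q<m<f+q$ for some constant $m$. Apply (C) to $h=u+q$ and a ball
$B\Subset U$. By the maximum principle $\hat h\le m$. Hence $\hat h-q$,
extended by $u$ outside $U$, is an $\om$-psh function between $u$ and $f$.
It must equal $u$, so $\om_u^n=0$ on $B$. \fin

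\section{Existence of global subextensions}

We use the classes introduced in \cite{CKZ2}.

\begin{defn}
The class $\mc P_0(D,\om)$ consists of the bounded $\om$-psh functions
$\psi\le0$ on $D$ which tend to $0$ at $\bd D$ and have
$\int_D\om_\psi^n<+\infty$. A function $\f\in PSH(D,\om)$ belongs to
$\mc F(D,\om)$ if it is the limit of a decreasing sequence $(\f_j)$ in
$\mc P_0(D,\om)$ with
$$M_D(\f):=\sup_j\int_D\om_{\f_j}^n<+\infty .$$
\end{defn}

The number $M_D(\f)$ is known not to depend on the sequence. We do not
need this: one sequence with masses at most $V$ is enough below.

\begin{thm}\label{thm:main}
Let $\f\in\mc F(D,\om)$ satisfy $M_D(\f)\le V$. Then some function in
$PSH(X,\om)$, with maximum $0$ on $X$, lies below $\f$ on $D$.
\end{thm}

\demo Extend $\f$ and the $\f_j$ by $0$ outside $D$. They are then upper
semicontinuous on $X$, so we can choose continuous functions $f_k>\f$ on
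$X$ which decrease to $\f$. It is enough to prove that
\begin{equation}\label{eq:claim}
\max_XP(f_k)\ge0\quad\text{for every }k.
\end{equation}
For then the nested compact sets $\{P(f_k)\ge0\}$ have a common point. The
decreasing limit of the $P(f_k)$ is nonnegative at that point, hence
belongs to $PSH(X,\om)$, and it is at most $\f\le0$ on $X$.

Suppose that (\ref{eq:claim}) fails for some $k$, and write $f=f_k$ and
$u=P(f)$, so that $\max_Xu<0$. The compact sets $\{\f_j\ge f\}$ decrease
to the empty set. Hence one of the $\f_j$, call it $\psi$, satisfies
$\psi\le f-\delta$ on $X$ for some $\delta>0$. The contact set
$K:=\{u=f\}$ lies in $D$, because $f>0$ outside $D$, and
Lemma~\ref{lem:env} gives
$$\int_K\om_u^n=V,\qquad \psi\le u-\delta\ \text{ on }K.$$

Near $\bd D$ we have $\psi>u$, since $\psi$ tends to $0$ there. Choose a
ball $B\Subset D$ on which $\psi>u$; it is disjoint from $K$. Take $g$ as
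in (\ref{eq:bump}) with $L=\overline B$, and define on $D$
$$v:=(1-t)\psi+tg,\qquad w:=\max\{\psi,u,v\},$$
where $t\in(0,1)$ is so small that $|v-\psi|<\delta$. As
$v-\psi=t(g-\psi)$, we see that
\begin{itemize}
\item near $\bd D$, $\psi>\max\{u,v\}$;
\item on $K$, $u>\max\{\psi,v\}$;
\item on $B$, $v>\psi>u$ and $\om_v=(1-t)\om_\psi+t\om\ge t\om$.
\end{itemize}
By (B) and then (A),
$$V\ge\int_D\om_\psi^n=\int_D\om_w^n\ge\int_K\om_u^n+\int_B\om_v^n
\ge V+t^n\int_B\om^n,$$
which is absurd. \fin

\begin{remark}
The bump is needed only for the critical mass. If $M_D(\f)<V$, the function
$w=\max\{\psi,u\}$ already gives the contradiction.
\end{remark}

\section{Monge-Amp\`ere measure of the maximal subextension}

\subsection{Weighted energy classes}

This section uses two more standard facts about bounded $\om$-psh
functions. Recall that the plurifinely open sets include the open sets,
the sets $\{a<b\}$ with $a,b$ $\om$-psh, and their finite intersections.

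\begin{itemize}
\item[(D)] \emph{Convergence} (\cite{BT1}, \cite{BT2}; see
\cite[Lemma 2.4]{DDL2}). If $v_j$ decreases to a bounded function $v$,
then $\om_{v_j}^n\to\om_v^n$ weakly, and
$\om_v^n(G)\le\liminf_j\om_{v_j}^n(G)$ for every plurifinely open Borel
set $G$.

\item[(E)] \emph{Integration by parts} \cite{GZ3}. Let $h_1,h_2$ be
compactly supported differences of bounded $\om$-psh functions, and let
$T$ be a product of $n-1$ currents $\om_a$ with $a$ bounded. Then
$\int h_1\,dd^ch_2\we T=\int h_2\,dd^ch_1\we T$ and
$\int h_1\,dd^ch_1\we T\le0$.
\end{itemize}

For any $v\in PSH(\Omega,\om)$ write $v^s:=\max\{v,-s\}$. Let $\om_v^n$
be the non-pluripolar measure, which equals $\om_{v^s}^n$ on $\{v>-s\}$
for every $s$ and vanishes on $\{v=-\infty\}$. We have Demailly's
inequality
\begin{equation}\label{eq:dem}
a\le b\quad\Longrightarrow\quad{\bf 1}_{\{a=b\}}\om_a^n\le\om_b^n .
\end{equation}
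Indeed, for bounded functions the left side is at most
$\om^n_{\max\{a+\ep,b\}}$ by (A), and we let $\ep\searrow0$. The general
case follows by truncation.

Fix a convex weight, that is, a convex increasing function
$\chi:\mathbb R\to\mathbb R$ with $\chi(t)=t$ for $t\ge0$ and
$\chi(-\infty)=-\infty$. Put
$e_\chi(v):=\int_\Omega|\chi\circ v|\,\om_v^n$. For $s>0$ we have
$\chi(-s)<0$ and
\begin{equation}\label{eq:cheb}
\om_v^n(\{v\le-s\})\le e_\chi(v)/|\chi(-s)|.
\end{equation}

\begin{defn}
A function $\f\in PSH(D,\om)$ belongs to $\mc E_\chi(D,\om)$ if it is the
limit of a decreasing sequence $(\f_j)$ in $\mc P_0(D,\om)$ with
$\sup_je_\chi(\f_j)<+\infty$. A function $u\in PSH(X,\om)$ belongs to
$\mc E_\chi(X,\om)$ if $\int_X\om_u^n=V$ and $e_\chi(u)<+\infty$.
\end{defn}

\begin{lem}\label{lem:conv}
Let $(v_j)$ be bounded $\om$-psh functions decreasing to
$v\in PSH(\Omega,\om)$.\\
1) For every plurifinely open Borel set $G$,
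$\om_v^n(G)\le\liminf_j\om_{v_j}^n(G)$.\\
2) If $\sup_je_\chi(v_j)<+\infty$, then
$\limsup_j\om_{v_j}^n(L)\le\om_v^n(L)$ for every compact
$L\subset\Omega$.
\end{lem}

\demo For 1), apply (D) to $v_j^s\searrow v^s$ and the set
$G\cap\{v>-s\}$, on which $\om^n_{v_j^s}=\om^n_{v_j}$. Then let
$s\to+\infty$.

For 2), the sets $L_j:=L\cap\{v_j\ge-s\}$ are compact and decrease to
$L\cap\{v\ge-s\}$. For $j\ge l$, (A) gives
$\om_{v_j}^n(L_j)\le\om^n_{v_j^{s+1}}(L_l)$. Letting $j$ and then $l$ tend
to infinity, we get
$$\limsup_j\om_{v_j}^n(L_j)\le\om^n_{v^{s+1}}(L\cap\{v\ge-s\})
\le\om_v^n(L).$$
By (\ref{eq:cheb}), $\om_{v_j}^n(L\sm L_j)\to0$ as $s\to+\infty$,
uniformly in $j$. \fin

In particular, for $\f\in\mc E_\chi(D,\om)$ the measure $\om_\f^n$ is the
weak limit of the $\om_{\f_j}^n$. It is therefore the measure considered
in \cite{CKZ2}.

\subsection{Support and energy of the maximal subextension}

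When $\f$ has a subextension in $PSH(X,\om)$, we denote by $\tilde\f$ the
supremum of all of them.

\begin{thm}\label{thm:max}
Let $\f\in\mc E_\chi(D,\om)$ satisfy $\int_D\om_\f^n\le V$. Then
$\tilde\f$ exists, and\\
$(i)$ $\tilde\f\in\mc E_\chi(X,\om)$ with
$\int_X|\chi\circ\tilde\f|\,\om_{\tilde\f}^n\le
\int_D|\chi\circ\f|\,\om_\f^n$;\\
$(ii)$ ${\bf 1}_D\,\om_{\tilde\f}^n\le{\bf 1}_D\,\om_\f^n$;\\
$(iii)$ $\om_{\tilde\f}^n$ is carried by
$(D\cap\{\tilde\f=\f\})\cup(\bd D\cap\{\tilde\f=0\})$.
\end{thm}

The proof rests on two lemmas. The first is a variant of known results on
contact sets (compare \cite[Lemma 4.8]{CKZ2} and
\cite[Theorem 2.7]{DDL2}).

\begin{lem}\label{lem:contact}
Let $\f\in PSH(D,\om)$, $\f\le0$, have a subextension to $X$. Then
$u:=\tilde\f$ is itself a subextension, $(ii)$ holds, and $\om_u^n$ is
carried by $(D\cap\{u=\f\})\cup(\bd D\cap\{u\le0\})$. If $\f$ tends to $0$
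at $\bd D$, then $(iii)$ holds.
\end{lem}

\demo Fix a ball $B\Subset D$. The $\om$-psh functions on $X$ with maximum
$0$ are bounded in $L^1$ \cite{GZ1}. So there is $A\ge1$ such that every
$v\in PSH(X,\om)$ with $v\le1$ on $B$ satisfies $v\le A$ on $X$.

Extend $\f$ by $A+1$ outside $D$. The extension is upper semicontinuous,
so it is the limit of a decreasing sequence of continuous functions $f_k$.
Dropping finitely many terms, we may assume $f_k\le1$ on $B$. Let
$u_k=P(f_k)$; then $u_k\le A$. Every subextension of $\f$ is at most $A$,
hence at most $f_k$, hence at most $u_k$. Since $\lim u_k\le\f$ on $D$, it
follows that $u_k\searrow u$ and that $u$ is a subextension.

The contact set $\{u_k=f_k\}$ lies in $D\cap\{u_k\ge\f\}$. For $k\ge l$ it
therefore misses the plurifinely open sets
$$X\sm\overline D,\qquad\{u>0\},\qquad D\cap\{u_l<\f\}.$$
By Lemmas \ref{lem:env} and \ref{lem:conv}, $\om_u^n$ vanishes on them.
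Taking the union over $l$ gives the assertion on the carrier, and $(ii)$
follows from (\ref{eq:dem}).

Finally assume that $\f$ tends to $0$ at $\bd D$. Given $\delta>0$, choose
a compact set $L\subset D$ with $\f>-\delta$ on $D\sm L$. For $k\ge l$ the
contact set also misses the open set $\{u_l<-\delta\}\sm L$. As $l$ and
$\delta$ are arbitrary, $\om_u^n(\{u<0\}\sm D)=0$. \fin

The second lemma says that no mass is lost at the boundary. Its first two
steps adapt the standard argument that a decreasing sequence of bounded
energy is a Cauchy sequence in energy (see \cite{Da}).

\begin{lem}\label{lem:mass}
Let $\f\in\mc E_\chi(D,\om)$ and let $(\f_j)$ be as in the definition.
Then $\int_D\om_{\f_i}^n\le\int_D\om_\f^n$ for every $i$.
\end{lem}

\demo Write $\mu_j=\om_{\f_j}^n$, $\mu=\om_\f^n$ and
$C=\sup_je_\chi(\f_j)$.

\smallskip
\emph{Step 1.} If $\psi_0\ge\dots\ge\psi_N$ belong to $\mc P_0(D,\om)$,
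$\delta>0$ and $G_i:=\{\psi_i<\psi_{i-1}-\delta\}$, then
\begin{equation}\label{eq:chain}
\delta\sum_{i=1}^N\om_{\psi_i}^n(G_i)\le
(n+1)\int_D|\psi_N|\,\om_{\psi_N}^n .
\end{equation}
To see this, let $a,b,c$ be bounded $\om$-psh functions on $D$ which agree
near $\bd D$, and consider the Aubin--Mabuchi functional
$$J(a,b):=\sum_{p=0}^n\int_D(a-b)\,\om_a^p\we\om_b^{n-p}.$$
With $b_t=b+t(a-b)$, (E) gives
\begin{align*}
\frac{d}{dt}J(b_t,c)&=\sum_{p=0}^n\int_D(a-b)
\big((p+1)\,\om_{b_t}^p\we\om_c^{n-p}
-p\,\om_{b_t}^{p-1}\we\om_c^{n-p+1}\big)\\
&=(n+1)\int_D(a-b)\,\om_{b_t}^n .
\end{align*}
This does not depend on $c$, and by (E) it is nonincreasing in $t$. Hence
$$J(a,c)=J(a,b)+J(b,c),\qquad J(a,b)\le(n+1)\int_D(a-b)\,\om_b^n .$$
For $0<\ep<\delta$ set $a_i=\max\{\psi_i-\ep,\psi_N\}$. Then
$0\ge a_0\ge\dots\ge a_N=\psi_N$, all the $a_i$ agree near $\bd D$, and
$a_{i-1}-a_i\ge\delta-\ep$ on $G_i$. Keeping only the term $p=0$ of each
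$J(a_{i-1},a_i)$, we find
$$(\delta-\ep)\sum_{i=1}^N\om_{a_i}^n(G_i)\le\sum_{i=1}^NJ(a_{i-1},a_i)
=J(a_0,a_N)\le(n+1)\int_D|\psi_N|\,\om_{\psi_N}^n.$$
Since $a_i+\ep\searrow\psi_i$ as $\ep\searrow0$, (D) yields
(\ref{eq:chain}).

\smallskip
\emph{Step 2.} For every $\delta>0$,
\begin{equation}\label{eq:cauchy}
\inf_k\ \limsup_j\ \mu_j(\{\f_j<\f_k-\delta\})=0.
\end{equation}
Otherwise there are $\gamma>0$ and $j_0<j_1<\cdots$ such that
$\mu_{j_i}(\{\f_{j_i}<\f_{j_{i-1}}-\delta\})>2\gamma$ for all $i\ge1$. Fix
$s>0$ with $C/|\chi(-s)|<\gamma$ and apply Step 1 to $\psi_i=\f_{j_i}^s$.
By (A) and (\ref{eq:cheb}), $\om_{\psi_i}^n(G_i)>\gamma$ for each $i$. On
the other hand, by (A) and (B) the measures $\om^n_{\f_j^s}$ and $\mu_j$
coincide on $\{\f_j>-s\}$ and have the same finite mass on
$\{\f_j\le-s\}$. The convexity of $\chi$ then gives
$$\int_D|\f_j^s|\,\om^n_{\f_j^s}=\int_D\min\{|\f_j|,s\}\,d\mu_j
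\le\frac{s}{|\chi(-s)|}\,e_\chi(\f_j)\le s\gamma .$$
So $N\delta\le(n+1)s$ for all $N$, which is impossible.

\smallskip
\emph{Step 3.} Fix $i$, a compact set $L\subset D$ and $t\in(0,1)$. Take
$g,\eta$ as in (\ref{eq:bump}) and put $v=(1-t)\f_i+tg$ and
$\delta=t\eta/2$. For $j\ge i$ we have $v>\f_j$ on $L$, and
$v\le-2\delta<\f_j$ near $\bd D$. Applying (B) and (A) to
$\max\{\f_j,v\}$, we get $\mu_j(D)\ge\om_v^n(L)+\mu_j(\{\f_j>v\})$.
Therefore
$$(1-t)^n\mu_i(L)\le\om_v^n(L)\le\mu_j(\{\f_j\le v\}).$$
For each $k$ there is a compact set $L_k\subset D$ outside which
$v<\f_k-\delta$, so that
$\{\f_j\le v\}\subset L_k\cup\{\f_j<\f_k-\delta\}$. By
Lemma~\ref{lem:conv},
$$(1-t)^n\mu_i(L)\le\mu(D)+\limsup_j\mu_j(\{\f_j<\f_k-\delta\}).$$
Use (\ref{eq:cauchy}), then let $t\to0$ and $L\nearrow D$. \fin

\noindent Proof of Theorem \ref{thm:max}: We keep the notation
$\mu_j,\mu,C$. By Lemma~\ref{lem:mass}, $\mu_j(D)\le\mu(D)\le V$ for all
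$j$, so Theorem~\ref{thm:main} provides a subextension of $\f$.
Lemma~\ref{lem:contact} gives $(ii)$ for $u:=\tilde\f$.

The functions $u_j:=\tilde\f_j$ are bounded, because the constant
$\inf\f_j$ is a subextension of $\f_j$. They decrease to a subextension of
$\f$ which is at least $u$, hence to $u$. Lemma~\ref{lem:contact} shows
that $(ii)$ and $(iii)$ hold for each $\f_j$, and so $e_\chi(u_j)\le C$.
Lemma~\ref{lem:conv} with $G=L=X$ now gives $\int_X\om_u^n=V$.

For $(iii)$ it remains to check that $\om_u^n(\{u<0\}\sm D)=0$. Let
$U\Subset D$ be open and let $G=\{u_l<0\}\sm\overline U$, an open subset
of $X$. For $j\ge l$, properties $(ii)$ and $(iii)$ for $\f_j$ give
$$\om_{u_j}^n(G)\le\mu_j(D\sm U)\le\mu(D)-\mu_j(U).$$
Applying part 1) of Lemma~\ref{lem:conv} to both sides, we obtain
$$\om_u^n(\{u_l<0\}\sm D)\le\om_u^n(G)\le\mu(D)-\mu(U).$$
Let $U\nearrow D$ and then $l\to+\infty$. This proves $(iii)$.

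The inequality in $(i)$ follows from $(ii)$, $(iii)$ and $\chi(0)=0$. Its
right hand side is finite. Indeed $|\chi\circ\f_l|$ is lower
semicontinuous and nonnegative, so part 1) of Lemma~\ref{lem:conv} gives
$$\int_D|\chi\circ\f_l|\,d\mu\le\liminf_j\int_D|\chi\circ\f_l|\,d\mu_j
\le C,$$
and we conclude by monotone convergence. Thus $u\in\mc E_\chi(X,\om)$.
\fin

\begin{thebibliography}{CKZ2}

\bibitem[AE]{AE} H. Amal, A. El-Gasmi, {\it Maximal subextension of
$m$-subharmonic functions.} arXiv:2607.19132 (2026).

\bibitem[BT1]{BT1} E. Bedford, B.A. Taylor, {\it A new capacity for
plurisubharmonic functions.} Acta Math. 149 (1982), 1--40.

\bibitem[BT2]{BT2} E. Bedford, B.A. Taylor, {\it Fine topology, \v Silov
boundary, and $(dd^c)^n$.} J. Funct. Anal. 72 (1987), 225--251.

\bibitem[CKZ1]{CKZ1} U. Cegrell, S. Ko\l odziej, A. Zeriahi, {\it
Subextension of plurisubharmonic functions with weak singularities.}
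Math. Z. 250 (2005), 7--22.

\bibitem[CKZ2]{CKZ2} U. Cegrell, S. Ko\l odziej, A. Zeriahi, {\it Maximal
subextensions of plurisubharmonic functions.} Ann. Fac. Sci. Toulouse
Math. (6) 20 (2011), no. S2, 101--122. Statements are numbered as in
arXiv:1009.4605.

\bibitem[CZ]{CZ} U. Cegrell, A. Zeriahi, {\it Subextension of
plurisubharmonic functions with bounded Monge-Amp\`ere mass.} C. R. Math.
Acad. Sci. Paris 336 (2003), 305--308.

\bibitem[Da]{Da} T. Darvas, {\it The Mabuchi geometry of finite energy
classes.} Adv. Math. 285 (2015), 182--219.

\bibitem[DDL1]{DDL1} T. Darvas, E. Di Nezza, C.H. Lu, {\it The metric
geometry of singularity types.} J. Reine Angew. Math. 771 (2021),
137--170.

\bibitem[DDL2]{DDL2} T. Darvas, E. Di Nezza, C.H. Lu, {\it Relative
pluripotential theory on compact K\"ahler manifolds.} arXiv:2303.11584.

\bibitem[GGZ]{GGZ} V. Guedj, H. Guenancia, A. Zeriahi, {\it Continuity of
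singular K\"ahler-Einstein potentials.} arXiv:2012.02018.

\bibitem[GL]{GL} V. Guedj, C.H. Lu, {\it Quasi-plurisubharmonic envelopes
1: Uniform estimates on K\"ahler manifolds.} arXiv:2106.04273.

\bibitem[GZ1]{GZ1} V. Guedj, A. Zeriahi, {\it Intrinsic capacities on
compact K\"ahler manifolds.} J. Geom. Anal. 15 (2005), 607--639.

\bibitem[GZ2]{GZ2} V. Guedj, A. Zeriahi, {\it The weighted Monge-Amp\`ere
energy of quasiplurisubharmonic functions.} J. Funct. Anal. 250 (2007),
442--482.

\bibitem[GZ3]{GZ3} V. Guedj, A. Zeriahi, {\it Degenerate complex
Monge-Amp\`ere equations.} EMS Tracts in Mathematics 26, European
Mathematical Society, Z\"urich, 2017.

\end{thebibliography}
\end{document}
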